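# Universal Minimax Discrete Denoising for Ergodic Sources and General Uncertainty Sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

A discrete signal is observed through a memoryless channel known only to belong to a set $\Delta$. Gemelos, Sigurjónsson and Weissman proposed judging a denoiser by its worst loss over the source–channel pairs that explain the law of the observations. Their general guarantee requires uniformly invertible channels, two regularity assumptions on $\Delta$, and $\psi$-mixing at a known rate. We show that for every closed $\Delta$, invertible or not, one scheme attains the minimax loss among all denoisers for every stationary ergodic observation process. Some condition on $\Delta$ is unavoidable. For channels whose diagonal entries stay above $1/2$, we determine exactly which sets admit a universal scheme for every loss. When the channels are invertible and known to be feasible, we also find the exact range of window lengths with which one can compete, for arbitrary sources.

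## 1 Introduction

When a finite-alphabet signal is corrupted by a known invertible discrete memoryless channel (DMC), ignorance of the source costs nothing in the limit. This was shown by Weissman, Ordentlich, Seroussi, Verdú and Weinberger [14], whose Discrete Universal DEnoiser (DUDE) recovers the relevant source statistics by inverting the channel.

If the channel is only known to lie in a set $\Delta$, several source–channel pairs may produce the same output law. Gemelos, Sigurjónsson and Weissman [5] therefore measure a denoiser by its worst loss over these pairs, a viewpoint also taken in noisy source coding [3]. Call a channel *feasible* if it can produce the output law, and let $m$ be the alphabet size. There are two main guarantees in [5].

Theorem 1 of [5] concerns finitely many invertible channels, all known to be feasible, and competes with sliding window denoisers of order $k_n\le\frac1{16}\log_m n$. Theorem 2 of [5] allows infeasible channels. It assumes that the channels are rational and uniformly invertible, that $\Delta$ meets two regularity assumptions, and that the output is $\psi$-mixing with known bounds. Its worst case is evaluated on finite subsets of $\Delta$.

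One would like a single scheme that is optimal for every stationary ergodic output, whatever $\Delta$ may be. We settle this question and sharpen the first guarantee as well.

1. Such a scheme exists for every closed $\Delta$ (Theorem 2 and Corollary 1). It needs neither mixing nor invertibility, and it competes with all denoisers.
2. Without a condition on $\Delta$ the statement is false. For binary symmetric channels (BSCs) and Hamming loss, the crossover set $\{0.1\}\cup[0.2,0.3)$ admits a universal scheme, while $\{0.1\}\cup(0.2,0.3]$ admits none. Theorem 3 gives the exact condition when the diagonal entries of the channels stay above $1/2$.
3. Theorem 1 of [5] extends to every set of invertible channels and to all orders with $m^{2k_n}=o(n)$. This range cannot be enlarged (Theorem 1).

The companion paper [6] develops algorithms and relies on the $\psi$-mixing guarantee of [5]. Later work on unknown channels uses several noisy copies of the signal [9], iterative channel estimation [1], or independent samples from a family in which the output law determines the joint law [4]. To our knowledge the guarantees of [5] have not previously been strengthened. For a known channel, the almost sure guarantee of [14] requires $k_nm^{2k_n}=o(n/\log n)$, and regret lower bounds of the form $c^k/\sqrt n$ appear in [13].

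Our general scheme accepts every explanation that fits the empirical distribution within a tolerance. This idea is familiar from tests for ergodic processes [8, 11]. Our converse is in the tradition of topological obstructions to testing [2] and of the perturbation constructions in [10].

Section 2 fixes notation and Section 3 describes the denoisers. Section 4 defines the benchmarks. Section 5 treats sets of feasible channels and Section 6 treats the general case. The proofs are in the appendix.

## 2 Problem Statement

The source $\mathbf X$, the output $\mathbf Z$ and the reconstruction take values in finite alphabets $\mathcal X$, $\mathcal A$ and $\hat{\mathcal X}$, with $m=|\mathcal A|\ge2$. Processes are doubly infinite, and their laws carry the weak topology. "Ergodic" includes stationarity. Probability vectors are rows.

A channel is a stochastic matrix $\Pi(x,z)$. Given $\mathbf X$, the $Z_t$ are independent with laws $\Pi(X_t,\cdot)$. The channel is *invertible* if $\mathcal X=\mathcal A$ and $\Pi$ is nonsingular. The uncertainty set $\Delta$ is any nonempty set of channels. We write $\bar\Delta$ or $\operatorname{cl}\Delta$ for its closure.

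Let $P$ be a law for $\mathbf Z$. We denote by $\mathcal J(P,\Delta)$ the set of laws of $(\mathbf X,\mathbf Z)$ with output law $P$, channel in $\Delta$, and an arbitrary source. The channels that occur form the feasible set $\Delta(P)$. Since the space of source laws is compact, the relation "$\Pi$ is feasible for $P$" is closed in $(\Pi,P)$. An invertible feasible channel determines the source law, and we then write $E_\Pi$ for the corresponding expectation.

Let $\langle\Pi\rangle$ be the convex hull of the rows of $\Pi$, and put
$$U(\Pi)=\{\Pi':\langle\Pi\rangle\subseteq\langle\Pi'\rangle\}=\{\Pi':\Pi=W\Pi'\text{ for some stochastic }W\}.$$
We call these channels *cleaner* than $\Pi$. They are feasible whenever $\Pi$ is, because $W$ can be absorbed into the source.

The loss $\Lambda:\mathcal X\times\hat{\mathcal X}\to[0,1]$ is extended linearly to distributions on $\hat{\mathcal X}$. An $n$-block denoiser $g$ maps $Z^n$ to distributions $g_1,\dots,g_n$ and incurs
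$$L_g=\frac1n\sum_{t=1}^n\Lambda(X_t,g_t).$$
The class $\mathcal F_k$ consists of the sliding window rules $g_t=f(Z_{t-k}^{t+k})$. When used as competitors, these rules may read symbols outside $Z^n$. This changes the loss by at most $2k/n$ from the convention of [5]. We also write $f(c_t,Z_t)$, where $c_t=(Z_{t-k}^{t-1},Z_{t+1}^{t+k})$ is the context.

## 3 Description of the Algorithms

Both denoisers select a rule in $\mathcal F_k$ from the data and apply it at times $k<t\le n-k$. Their outputs at the remaining times are arbitrary.

### A Feasible Invertible Channels

The loss estimate of [5, 14] is
$$G(\Pi,f)=\frac1n\sum_{t=k+1}^{n-k}\sum_{x,z}\Pi^{-1}(Z_t,x)\,\Pi(x,z)\,\Lambda(x,f(c_t,z)).\tag{1}$$
A modification is needed if the inverses are unbounded on $\Delta$. In that case let $R$ be the orthogonal projection onto the span of $\bigcap_{\Pi\in\Delta}\langle\Pi\rangle$. Otherwise let $R=I$. The arrays
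$$T_\Pi(y,x,z)=(R\Pi^{-1})(y,x)\,\Pi(x,z),\qquad\Pi\in\Delta,$$
are bounded in either case, since each $\Pi^{-1}$ maps the points of that intersection to probability vectors. Choose $\Pi_1,\dots,\Pi_d\in\Delta$, with $d\le m^3$, whose arrays form a basis for the span of all the $T_\Pi$. Then
$$T_\Pi=\sum_{i=1}^d\lambda_i(\Pi)T_{\Pi_i}\tag{2}$$
with coefficients bounded on $\Delta$. The denoiser $\hat X^{n,k}$ uses a rule $f\in\mathcal F_k$ minimizing
$$\sup_{\Pi\in\Delta}\sum_i\lambda_i(\Pi)G(\Pi_i,f).\tag{3}$$
If $R=I$, as for finite $\Delta$, the sum equals $G(\Pi,f)$ and $\hat X^{n,k}$ is the denoiser of [5, Theorem 1].

### B Arbitrary Channels

Let $k=k_n\to\infty$ and $\ell=2k+1$, with $(|\mathcal X|m)^\ell\le n^{1/8}$ for all large $n$. Write $\hat Q[\cdot]$ for the empirical distribution of the $n-2k$ windows of length $\ell$ in a sequence. A *candidate* is a distribution
$$Q(a^\ell,b^\ell)=\hat Q[x^n](a^\ell)\prod_{i=1}^\ell\Pi(a_i,b_i),\qquad x^n\in\mathcal X^n,\ \Pi\in\bar\Delta,\tag{4}$$
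regarded as a law for $(X_{-k}^k,Z_{-k}^k)$. Let $\mathcal H_n$ be the compact set of candidates whose output marginal is within $n^{-1/4}$ of $\hat Q[Z^n]$ in the $1$-norm. The denoiser $\hat X^n_{univ}$ uses a rule attaining
$$\hat\mu_n=\min_{f\in\mathcal F_k}\max_{Q\in\mathcal H_n}E_Q\Lambda(X_0,f(Z_{-k}^k)).\tag{5}$$
If $\mathcal H_n$ is empty, it uses any rule and we set $\hat\mu_n=0$. The scheme depends only on $\bar\Delta$ and $\Lambda$.

## 4 Performance Criterion

Suppose first that the channels are invertible. Let $p_t$ be the conditional law of $Z_t$ given $Z_{\ne t}=(Z_s)_{s\ne t}$. For feasible $\Pi$, memorylessness shows that $p_t\Pi^{-1}$ is the conditional law of $X_t$ given $Z_{\ne t}$. The posterior of $X_t$ given $\mathbf Z$ is therefore
$$w_{\Pi,t}(x)=\frac{(p_t\Pi^{-1})_x\,\Pi(x,Z_t)}{p_t(Z_t)}.\tag{6}$$
The criterion and benchmark of [5] are
$$\mathcal L^{(n)}_g=\sup_{\Pi\in\Delta(P)}\frac1n\sum_{t,x}w_{\Pi,t}(x)\Lambda(x,g_t),\qquad\mu_k^{(n)}=\min_{f\in\mathcal F_k}\mathcal L_f^{(n)}.\tag{7}$$
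Since (6) is continuous in $\Pi$, the supremum may be taken over a countable dense subset of $\Delta(P)$. It is thus measurable without a restriction to rational channels.

Let $\mu_\infty^{(n)}$ be the minimum of $\mathcal L_g^{(n)}$ over all choices of $g_1,\dots,g_n$, made with knowledge of $P$ and the whole of $\mathbf Z$.

For arbitrary channels and stationary $P$ with $\Delta(P)\neq\emptyset$, define
$$\mu(P,\Delta)=\inf_k\ \inf_{f\in\mathcal F_k}\ \sup_{\substack{J\in\mathcal J(P,\Delta)\\J\text{ stationary}}}E_J\Lambda(X_0,f(Z_{-k}^k)).\tag{8}$$
Stationary $J$ exist, by averaging shifts and taking a limit. Theorem 2 shows that no denoiser has worst case expected loss below (8). For invertible channels and ergodic $P$, it also identifies (8) with the limit of the benchmarks in (7).

We call a sequence of denoisers $g^n$ *universal* if
$$\limsup_{n\to\infty}E_JL_{g^n}\le\mu(P,\Delta)\quad\text{for every ergodic }P\text{ and every }J\in\mathcal J(P,\Delta).\tag{9}$$
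Our converse rules out even this weak requirement, while our positive results give more.

## 5 Performance Guarantees

Here all channels are known to be feasible, and $P$ need not be stationary.

**Theorem 1**

*(a) Let $\Delta$ be any set of invertible channels. There is a constant $C=C(\Delta)$ such that, for every $P$ with $\Delta(P)=\Delta$, all $n>2k$ and all $u>0$,*
$$P\left(\left|\mathcal L^{(n)}_{\hat X^{n,k}}-\mu_k^{(n)}\right|>C\,\frac{m^k+(k+1)u}{\sqrt n}\right)\le m^3e^{-u^2/2}.\tag{10}$$
*In particular, if $m^{2k_n}=o(n)$, then $\mathcal L^{(n)}_{\hat X^{n,k_n}}-\mu^{(n)}_{k_n}\to0$ almost surely.*

*(b) Let $\Lambda$ be Hamming loss, and let $\Delta$ consist of one $m$-ary symmetric channel with error probability $\delta\in(0,1/2)$. Suppose that $m^{2k_n}/n\not\to0$. Then for every sequence of denoisers $g^n$ there is a $P$ with $\Delta(P)=\Delta$ such that $\limsup_n(\mathcal L^{(n)}_{g^n}-\mu^{(n)}_{k_n})>0$ with positive probability.*

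*Remark:* The condition $k_n\le\frac1{16}\log_mn$ of [5] thus becomes $\frac12\log_mn-k_n\to\infty$.

## 6 Performance Guarantees for the General Case

**Theorem 2** *Let $\Delta$ be any set of channels, and let $P$ be ergodic with $\Delta(P)\ne\emptyset$.*

*(a) For every $J\in\mathcal J(P,\Delta)$,*
$$\limsup_nL_{\hat X^n_{univ}}\le\mu(P,\bar\Delta)\qquad J\text{-a.s.}$$

*(b) Every $n$-block denoiser $g$ satisfies $\sup_{J\in\mathcal J(P,\Delta)}E_JL_g\ge\mu(P,\Delta)$, whereas*
$$\limsup_n\sup_{J\in\mathcal J(P,\Delta)}E_JL_{\hat X^n_{univ}}\le\mu(P,\bar\Delta).$$

*(c) If the members of $\Delta$ are invertible, then for any $j_n\to\infty$, $P$-almost surely,*
$$\lim_n\mu^{(n)}_\infty=\lim_n\mu^{(n)}_{j_n}=\mu(P,\Delta),\qquad\limsup_n\mathcal L^{(n)}_{\hat X^n_{univ}}\le\mu(P,\bar\Delta).$$

For closed $\Delta$ the upper and lower bounds meet. For other sets the relevant condition is
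$$\Pi_1\in\operatorname{cl}\Big(\Delta\cap\big(U(\Pi_0)\cup U(\Pi_1)\big)\Big)\qquad\text{for all }\Pi_0\in\Delta,\ \Pi_1\in\bar\Delta.\tag{11}$$

**Corollary 1** *Suppose that one of the following holds:*

1. *$\Delta$ is closed;*
2. *$\bar\Delta$ consists of invertible channels and (11) holds;*
3. *$\Delta$ satisfies the hypotheses of [5, Theorem 2].*

*Then $\mu(P,\bar\Delta)=\mu(P,\Delta)$ for every ergodic $P$ with $\Delta(P)\ne\emptyset$. Hence $\hat X^n_{univ}$ is universal, and its worst case expected loss tends to $\mu(P,\Delta)$. For invertible channels, moreover,*
$$\mathcal L^{(n)}_{\hat X^n_{univ}}-\mu^{(n)}_\infty\to0\qquad P\text{-a.s.}$$

*Remarks:*

- Case 3 gives the conclusion of [5, Theorem 2], with a different denoiser, for every ergodic $P$. The worst case is taken over all of $\Delta(P)$.
- The gain is real even for two channels. Assumption 1 of [5] asks that the distance between the feasible set and its order-$l$ approximation be continuous in the output law. This fails for the BSCs $\{0.1,0.2\}$ along the mixtures of processes $(1-\varepsilon)\,\mathrm{Bernoulli}(1/2)+\varepsilon\,\mathrm{Bernoulli}(0.1)$. The value $0.2$ is feasible at order $l$ for all small $\varepsilon$, but it is feasible only for $\varepsilon=0$.
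- Ergodicity cannot be dropped. Take the BSCs $\{0,\delta\}$ with $0<\delta<1/2$, Hamming loss, and $P=\mathrm{Bernoulli}(\delta)$. Here $\mu=\delta/2$, and the losses of any denoiser under the two explanations sum to at least $\delta$. For the equal mixture of $P$ and the all-zero process, only the noiseless channel is feasible and $\mu=0$. A scheme attaining $0$ there has worst case loss tending to $\delta$ under $P$.

We next show that (11) is the exact condition for sets satisfying
$$\mathcal X=\mathcal A,\qquad\inf_{\Pi\in\Delta}\min_x\Pi(x,x)>\tfrac12.\tag{12}$$

**Theorem 3** *Assume (12). A universal sequence of denoisers exists for every loss function, with any finite reconstruction alphabet, if and only if (11) holds. If (11) fails for a pair with $\Delta\cap U(\Pi_1)\ne\emptyset$, then none exists for Hamming loss.*

**Corollary 2** *Assume (12) and Hamming loss.*

*(a) If $\Delta$ contains the noiseless channel, a universal sequence exists if and only if $\Pi\in\operatorname{cl}(\Delta\cap U(\Pi))$ for every $\Pi\in\bar\Delta$.*

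*(b) If $\Delta$ is a set of BSCs, identified with their crossover probabilities, a universal sequence exists if and only if $\Delta$ contains the right endpoint of every bounded component of $\mathbb R\setminus\bar\Delta$.*

*Proof:* In (a), the identity belongs to every $U(\Pi)$, and $\Delta\cap U(I)=\{I\}$. So (11) reduces to the stated condition, and the last sentence of Theorem 3 applies when it fails.

In (b), the BSCs in $\Delta$ cleaner than $\delta$ form $\Delta\cap[0,\delta]$. If $\Delta\cap[0,\delta_1]$ is empty, then $\delta_1=\inf\Delta$ and (11) holds for every $\delta_0$. Otherwise (11) fails for some $\delta_0$ exactly when $\sup(\Delta\cap[0,\delta_1])<\delta_1$. This says that $\delta_1$ is a right endpoint missing from $\Delta$. □

## 7 Conclusion

Universal minimax denoising of ergodic processes is possible for every closed set of DMCs and impossible for some other sets. Under (12), the dividing line is condition (11). For non-closed sets outside (12) we have only sufficient conditions. We have also not addressed efficient computation of (5).

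# Appendix

## A Technical Lemmas

We use the bounded differences inequality [7]. If $F$ is a function of $n$ independent variables and changing one of them changes $F$ by at most $c$, then $Ee^{\lambda(F-EF)}\le e^{\lambda^2nc^2/8}$ for all real $\lambda$. Consequently $\Pr(|F-EF|>a)\le2e^{-2a^2/(nc^2)}$.

The first lemma controls the estimate (1). Its proof saves a factor of $k$ in the variance because few contexts can overlap themselves.

**Lemma 1** *Let $\Pi$ be invertible, let the source be arbitrary, and let $n>2k$. Put $b=1+\max_y\sum_x|\Pi^{-1}(y,x)|$ and*
$$\Phi=\max_{f\in\mathcal F_k}\Big|G(\Pi,f)-\frac1n\sum_{t=k+1}^{n-k}\Lambda(X_t,f(c_t,Z_t))\Big|.$$
*Then, for $u>0$,*
$$\Pr\left(E[\Phi\mid\mathbf Z]>b\,\frac{2m^{k+2}+(2k+1)u}{\sqrt n}\right)\le e^{-u^2/2}.$$

**Proof:** Condition on $\mathbf X$. The variables
$$\xi_t(x,z)=1\{X_t=x,Z_t=z\}-\Pi^{-1}(Z_t,x)\Pi(x,z)$$
have mean zero and satisfy $\sum_{x,z}|\xi_t(x,z)|\le b$. With $S_{c,x,z}=\sum_{t=k+1}^{n-k}1\{c_t=c\}\xi_t(x,z)$, we have
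$$\Phi\le F:=\frac1n\sum_{c,x,z}|S_{c,x,z}|.$$

Summands of $S_{c,x,z}$ at times $s,t$ with $|s-t|>k$ are orthogonal, because $Z_t$ enters their product only through $\xi_t$. If $c_s=c_t=c$ and $1\le|s-t|=j\le k$, both halves of $c$ have period $j$. Let $r(c)$ count these common periods $j\le k$, and let $N_c$ be the expected number of occurrences of $c$. Then
$$ES_{c,x,z}^2\le b^2(1+2r(c))N_c.$$

At most $m^{2j}$ contexts have period $j$ in both halves, so $\sum_c(1+2r(c))\le4m^{2k}$. Since $\sum_cN_c\le n$, the Cauchy–Schwarz inequality gives $EF\le a:=2bm^{k+2}/\sqrt n$.

Changing one $Z_t$ changes $F$ by at most $2b(2k+1)/n$. Hence, for $\lambda>0$,
$$Ee^{\lambda\Phi}\le\exp\left(\lambda a+\frac{\lambda^2b^2(2k+1)^2}{2n}\right).$$
Now average over $\mathbf X$. By Jensen's inequality the same bound holds with $E[\Phi\mid\mathbf Z]$ in place of $\Phi$, and the Chernoff bound finishes the proof. □

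The next lemma shows that $\hat\mu_n$ bounds the actual loss for every source, and that the bound is asymptotically no larger than $\mu(P,\bar\Delta)$.

**Lemma 2**

*(a) There is a summable sequence $\beta_n$ such that, for every source and every $\Pi\in\bar\Delta$,*
$$L_{\hat X^n_{univ}}\le\hat\mu_n+n^{-1/4}+2k_n/n\tag{13}$$
*outside an event of probability at most $\beta_n$.*

*(b) If $P$ is ergodic and $\bar\Delta(P)\ne\emptyset$, then $\limsup_n\hat\mu_n\le\mu(P,\bar\Delta)$ almost surely.*

**Proof:** (a) Let $\hat J$ be the empirical distribution of the windows of $(X^n,Z^n)$. Its conditional mean given $\mathbf X$ is the candidate $Q^*$ built from the true $X^n$ and $\Pi$. Changing one $Z_t$ changes each entry of $\hat J$ by at most $\ell/(n-2k)$. For large $n$ there are at most $n^{1/8}$ entries, so
$$\Pr\big(\|\hat J-Q^*\|_1>n^{-1/4}\big)\le2n^{1/8}\exp\big(-n^{1/4}/(2\ell^2)\big).$$
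This is summable because $\ell=O(\log n)$.

Outside this event, $Q^*\in\mathcal H_n$. The selected rule therefore has loss at most $\hat\mu_n$ under $Q^*$, and at most $\hat\mu_n+n^{-1/4}$ under $\hat J$. The edges contribute at most $2k_n/n$.

(b) Fix a realization in which every word has limiting frequency equal to its probability under $P$. Fix $j$ and $f\in\mathcal F_j$. We may ignore those $n$ for which $\mathcal H_n$ is empty. For the other $n$ with $k_n\ge j$, there is a $Q_n\in\mathcal H_n$ with
$$\hat\mu_n\le E_{Q_n}\Lambda(X_0,f(Z_{-j}^j)).$$

Take a subsequence realizing $\limsup\hat\mu_n$ along which the channels of $Q_n$ and all their central marginals converge. The limits define a law $J$ whose channel lies in $\bar\Delta$. Marginals of an empirical window distribution at different offsets differ by $O(k_n/n)$. Hence $J$ is stationary, and its output law is $P$. Thus $\limsup\hat\mu_n$ is at most the supremum in (8) for $\bar\Delta$ and this $f$. Take the infimum over $f$. □

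The third lemma reduces the supremum in (7) to finitely many channels, even if their inverses are unbounded.

**Lemma 3** *Let $P$ be stationary, let the members of $\Delta$ be invertible, and let $\Delta(P)\neq\emptyset$. The posteriors $w_{\Pi,0}$, $\Pi\in\Delta(P)$, have a compact closed convex hull $\mathcal W$ in $L^\infty(P;\mathbb R^m)$. For each $\eta>0$ there is a finite $K\subseteq\Delta(P)$ such that almost surely, for all $n$ and $g$,*
$$\mathcal L_g^{(n)}\le\eta+\max_{\Pi\in K}\frac1n\sum_{t,x}w_{\Pi,t}(x)\Lambda(x,g_t).$$

**Proof:** By (6), $w_{\Pi,0}$ depends linearly on the $m^3$ numbers $\Pi^{-1}(y,x)\Pi(x,z)$. The posteriors therefore span a finite-dimensional subspace of $L^\infty$. They are bounded there because they take values in the probability simplex. This gives compactness, and also a finite $\eta$-net for the essential supremum of the $1$-norm. By stationarity the same net works at every time. It remains to discard one null set for each time and each channel in a countable dense subset of $\Delta(P)$. □

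For the rest of this section assume (12). Interiors of simplices are taken in the hyperplane of vectors summing to one. Every member of $\bar\Delta$ is strictly diagonally dominant, hence invertible. Distinct members have distinct simplices, since the order of the rows is forced.

Any two of these simplices have a common interior point. Otherwise a nonzero column $h$ would satisfy $\Pi_0h\ge0\ge\Pi_1h$ entrywise. But at a coordinate $x$ maximizing $|h_x|$, both $(\Pi_0h)_x$ and $(\Pi_1h)_x$ have the strict sign of $h_x$.

The following lemma shows that feasibility of two channels forces feasibility only of the channels cleaner than one of them.

**Lemma 4** *Let $\Pi_0,\Pi_1\in\bar\Delta$ and $\Pi\notin U(\Pi_0)\cup U(\Pi_1)$. There are a length $N$, a law $Q$ on $\mathcal A^N$, and a function $h$ on $\mathcal A^N$ with the following properties. The law $Q$ is an output law of both $\Pi_0$ and $\Pi_1$, and $E_Qh<0$. Under $\Pi$, the conditional mean of $h$ is positive for every input word.*

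**Proof:** Let $q$ be interior to both $\langle\Pi_i\rangle$. For $i=0,1$, some row $r_i$ of $\Pi_i$ lies outside $\langle\Pi\rangle$. Choose a column $h_i$ with $\Pi h_i>0$ entrywise and $r_ih_i<0$. If $qh_i\le0$ for some $i$, subtract a small positive constant from $h_i$ and take $N=1$, $Q=q$ and $h=h_i$.

Otherwise normalize so that $qh_i=1$, and set
$$v_i=r_i-(r_ih_i)q,\qquad\gamma=\min_i|r_ih_i|,\qquad\Sigma_i=\{y:\Pi_iy\ge0,\ qy=1\}.$$
Then $v_ih_i=0$, and $v_iy\ge\gamma$ on $\Sigma_i$. The sets $\Sigma_i$ are compact because $q$ is interior. Let $M$ bound $|v_0y|$ and $|v_1y|$ on $\Sigma_0\cup\Sigma_1$.

For an integer $d\ge2$, let $S_i$ be the average, over distinct $j,j'\le d$, of the $d$-fold tensor product with $v_i$ in positions $j,j'$ and $q$ elsewhere. For $y_1,\dots,y_d\in\Sigma_0\cup\Sigma_1$,
$$S_i(y_1\otimes\dots\otimes y_d)=\frac1{d(d-1)}\sum_{j\ne j'}(v_iy_j)(v_iy_{j'})\ge\Big(\frac1d\sum_jv_iy_j\Big)^2-\frac{M^2}{d-1}.$$

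Define a signed measure on $\mathcal A^{2d}$ by
$$Q'=S_0\otimes q^{\otimes d}+q^{\otimes d}\otimes S_1-\tfrac12\gamma^2q^{\otimes2d}.$$
On a product of $2d$ vectors all in $\Sigma_0$, or all in $\Sigma_1$, its value is at least $\gamma^2/2-2M^2/(d-1)$. Choose $d$ so that this is positive.

The columns of $\Pi_i^{-1}$ are positive multiples of members of $\Sigma_i$. Hence $Q'(\Pi_i^{-1})^{\otimes2d}$ has positive entries for both $i$, and a positive multiple $Q$ of $Q'$ is an output law of both channels.

Finally, let $h=h_0^{\otimes d}\otimes h_1^{\otimes d}$. Then $Q'h=-\gamma^2/2$, while the conditional means of $h$ under $\Pi$ are products of positive numbers. □

We now reduce the converse to a single-letter problem. Let $\nu$ be a finitely supported distribution on probability vectors $q$ over $\mathcal A$, which we call *regimes*. A rule $\varphi$ maps each pair $(q,z)$, with $q$ in the support of $\nu$, to a distribution on $\hat{\mathcal X}$. Its risk is
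$$r_\Pi(\varphi)=\sum_q\nu(q)\sum_{x,z}(q\Pi^{-1})_x\,\Pi(x,z)\,\Lambda(x,\varphi(q,z)).\tag{14}$$
For nonempty compact $K\subseteq\bar\Delta$, put $v(K)=\min_\varphi\max_{\Pi\in K}r_\Pi(\varphi)$. A minimizer is *minimax for $K$*.

**Lemma 5** *Let $\Pi_0\in\Delta$ and $\Pi_1\in\bar\Delta$, and put*
$$U=U(\Pi_0)\cup U(\Pi_1),\qquad K_0=\operatorname{cl}(\Delta\cap U),\qquad K_1=\bar\Delta\cap U.$$
*Let $\nu$ be supported in $\langle\Pi_0\rangle\cap\langle\Pi_1\rangle$. If a universal sequence exists for $\Delta$ and $\Lambda$, then some rule is minimax for both $K_0$ and $K_1$.*

**Proof:** We construct a family of processes whose denoising problems approximate (14). For a generic member, the closure of the feasible set is $K_0$. Adding a little noise enlarges this closure to contain $K_1$. A category argument then forces one denoiser to serve both sets.

Fix $\eta\in(0,1)$. Constants in $O(\eta)$ depend only on $\Delta$.

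*Step 1: the family.* Suppose a regime is drawn from $\nu$ and generates an i.i.d. sequence. For large $k$, some function $\hat q$ of the context $c_0$, with values in the support of $\nu$, identifies the regime with error probability less than $\eta^2/2$. Let $\mathcal E$ be the set of ergodic laws for which $\Pi_0$ and $\Pi_1$ are feasible and
$$E\|p_0-\hat q\|_2^2<\eta^2,\qquad\|\operatorname{law}(\hat q)-\nu\|_1<\eta.\tag{15}$$

This set is nonempty. Let $Y_t$ be a stationary Markov chain of regimes that is redrawn from $\nu$ with small positive probability at each step. Given this chain, draw $Z_t\sim Y_t$ independently. Both channels are feasible, and $p_0=E[Y_0\mid Z_{\ne0}]$. Both left sides in (15) are at most $2\Pr(\hat q\ne Y_0)$, the first by Jensen's inequality. So (15) holds if redrawing is sufficiently rare.

Let $\mathcal M$ be the closure of $\mathcal E$, a compact metric space. Every channel in $U$ is feasible throughout $\mathcal M$.

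For any denoiser $g$ and any $\Pi\in\bar\Delta(P)$,
$$E_\Pi L_g=\frac1n\sum_tE\sum_{x,z}(p_t\Pi^{-1})_x\,\Pi(x,z)\,\Lambda(x,g_t^z),\tag{16}$$
where $g_t^z$ is $g_t$ evaluated with $Z_t$ replaced by $z$. Both (14) and (16) are Lipschitz in $\Pi$, uniformly in all other arguments.

For $P\in\mathcal E$, replace $p_t$ by $\hat q(c_t)$ in (16) and put
$$\varphi_g(q,z)=\frac1n\sum_tE[g_t^z\mid\hat q(c_t)=q],$$
with an arbitrary value if the conditioning event is null. By (15) and stationarity,
$$E_\Pi L_g=r_\Pi(\varphi_g)+O(\eta)\qquad\text{for all }\Pi\in\bar\Delta(P).\tag{17}$$
In the same way, any rule $\varphi$ gives a sliding window denoiser with
$$E_\Pi\Lambda(X_0,\varphi(\hat q,Z_0))=r_\Pi(\varphi)+O(\eta).\tag{18}$$
For $\Pi\in K_1$, continuity extends (18) to every $P\in\mathcal M$.

*Step 2: overwriting.* Let $P\in\mathcal E$, and let $Q$ be a law on $\mathcal A^L$ that is an output law of both $\Pi_0$ and $\Pi_1$. Mark each time independently with probability $s$. Starting at each mark, overwrite $\mathbf Z$ with an independent word drawn from $Q$, stopping when the word ends or the next mark occurs.

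The resulting law $P'$ is ergodic, being a factor of the product of an ergodic process and an i.i.d. process. Both channels remain feasible, since the same operation can be performed on their inputs.

A site is overwritten with probability at most $sL$. Condition on the marks, the words and the original $Z_{\ne0}$. The new symbol at time $0$ then has law $p_0$ unless it is overwritten. Jensen's inequality gives
$$E\|p_0'\|_2^2\le E\|p_0\|_2^2+sL.$$
In the identity
$$E\|p_0-\hat q\|_2^2=E\|p_0\|_2^2-2E[\hat q_{Z_0}]+E\|\hat q\|_2^2,$$
the last two terms depend only on a fixed finite marginal. Thus $P'\in\mathcal E$ once $sL$ is small enough, and $P'\to P$ as $sL\to0$. Both statements are uniform in $L$ and $Q$.

*Step 3: the generic feasible set.* Let $\Pi\in\bar\Delta\setminus U$, and take $N,Q,h$ from Lemma 4. The conditional means of $h$ remain positive on a closed ball $B$ of channels around $\Pi$. The set $\mathcal O_B$ of laws in $\mathcal M$ with no feasible channel in $B$ is open, because $B$ is compact and feasibility is a closed relation.

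We claim that $\mathcal O_B$ is dense. Given $P\in\mathcal E$ and small $\varepsilon>0$, overwrite with $Q^{\otimes j}$ at rate $s=\varepsilon/(jN)$. As $j\to\infty$, these members of $\mathcal E$ converge to
$$e^{-\varepsilon}P+(1-e^{-\varepsilon})P_Q,$$
where $P_Q$ concatenates independent $Q$-blocks with a uniform phase. Indeed, a fixed window contains a mark or a word end with vanishing probability. It is overwritten with probability tending to $1-e^{-\varepsilon}$, and its phase is then asymptotically uniform.

Under this mixture, the averages of $h$ over consecutive $N$-blocks tend to $E_Qh<0$ with positive probability. Under any channel in $B$, the strong law applied conditionally on the input makes their lower limit nonnegative almost surely. So the mixture lies in $\mathcal O_B$. Letting $\varepsilon\to0$ proves the claim.

Countably many such balls cover $\bar\Delta\setminus U$. The ergodic laws form a $G_\delta$ set, being the extreme points of the compact convex set of stationary laws, and they are dense in $\mathcal M$. By Baire's theorem there is a dense $G_\delta$ set $\mathcal G\subseteq\mathcal M$ of ergodic laws with
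$$\bar\Delta(P)=K_1,\qquad\Delta(P)=\Delta\cap U.$$

*Step 4: one denoiser for both sets.* Let $g^n$ be universal. By (9) and the uniform Lipschitz property,
$$\limsup_n\max_{\Pi\in\operatorname{cl}(\Delta(P))}E_\Pi L_{g^n}\le\mu(P,\Delta)\tag{19}$$
for every ergodic $P\in\mathcal M$.

The functions $\Psi_n(P)=\max_{\Pi\in K_0}E_\Pi L_{g^n}$ are continuous on $\mathcal M$. By (18) and (19), for a suitable constant $C$ the closed sets
$$\{P\in\mathcal M:\Psi_n(P)\le v(K_0)+C\eta\text{ for all }n\ge n_0\},\qquad n_0=1,2,\dots,$$
cover $\mathcal G$. By Baire's theorem, one of them contains a nonempty open set $\mathcal O$. Shrink $\mathcal O$ around a point of $\mathcal G$ so that $\bar\Delta(P)$ lies within distance $\eta$ of $K_1$ for all $P\in\mathcal O$. Then (18) gives
$$\mu(P,\Delta)\le v(K_1)+O(\eta)\qquad\text{for }P\in\mathcal O\cap\mathcal E.$$

Take $P\in\mathcal O\cap\mathcal E$ and a point $q_0$ interior to both $\langle\Pi_0\rangle$ and $\langle\Pi_1\rangle$. Overwrite with $L=1$ and $Q=q_0$, at a rate $s>0$ so small that $P'\in\mathcal O\cap\mathcal E$. For each $\Pi\in K_1$, the law $P'$ is an output law of the channel with rows $(1-s)\Pi(x,\cdot)+sq_0$. These rows are interior to $\langle\Pi\rangle$, so every channel near $\Pi$ is feasible for $P'$. Hence $K_1\subseteq\operatorname{cl}(\Delta(P'))$.

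Apply (19) to $P'$, and recall that $P'\in\mathcal O$. For large $n$, the denoiser $g^n$ has loss at most $v(K_i)+O(\eta)$ throughout $K_i$, for both $i=0$ and $i=1$. By (17), a single rule satisfies the same two bounds. Let $\eta\to0$ and use compactness of the set of rules. □

## B Proof of Theorem 1

For (a), identity (2) lets us control all channels by applying Lemma 1 to only $d$ of them. For (b), we use the fact that a long window lets the benchmark correct individual errors.

(a) Almost surely, every $p_t$ lies in $\langle\Pi\rangle$ for all $\Pi$ in a countable dense subset of $\Delta$, and hence for all $\Pi\in\Delta$. Thus $p_tR=p_t$, and (2) and (6) give
$$w_{\Pi,t}=\sum_i\lambda_i(\Pi)w_{\Pi_i,t}.$$
Let $\Phi_i$ be the variable of Lemma 1 for $\Pi_i$. Uniformly in $f$, the objective (3) differs from $\mathcal L_f^{(n)}$ by at most
$$e_n=\frac{2k}n+\sum_i\sup_{\Pi\in\Delta}|\lambda_i(\Pi)|\;E_{\Pi_i}[\Phi_i\mid\mathbf Z].$$
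Therefore $|\mathcal L^{(n)}_{\hat X^{n,k}}-\mu_k^{(n)}|\le2e_n+2k/n$. Lemma 1, a union bound, and $2k\le m^k$ give (10). For the almost sure statement, take $u=2\sqrt{\ln n}$ and apply the Borel–Cantelli lemma.

(b) Identify $\mathcal A$ with $\mathbb Z_m$. For a deterministic source $\mathbf x$, the criterion (7) is the actual loss. Now draw $\mathbf x$ with i.i.d. uniform entries. Then $\mathbf Z$ is i.i.d. uniform and independent of the i.i.d. differences $x_t-Z_t$. Every denoiser has expected loss at least $\delta$.

Call a word of length $2k+1$ *good* if $x_t=Z_t+1$ at every time $t\in\{1,\dots,n\}$ at which it is the window. Consider the rule that outputs $Z_t+1$ on good windows and $Z_t$ elsewhere. It corrects one error at each time with a good window and introduces none.

Let $M_t$ count the times in $\{1,\dots,n\}$ with the same window as $t$. Two distinct windows, even overlapping ones, agree with probability $m^{-2k-1}$. Hence $EM_t\le1+nm^{-2k-1}$. Given $\mathbf Z$, the window at $t$ is good with probability $\beta^{M_t}$, where $\beta=\delta/(m-1)$. By Jensen's inequality,
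$$E\Big[L_{g^n}-\min_{f\in\mathcal F_k}L_f\Big]\ge\beta^{1+nm^{-2k-1}}.$$
With $k=k_n$, the right side is bounded away from zero along a subsequence. The reverse Fatou lemma and Fubini's theorem now give a deterministic $\mathbf x$ for which the upper limit of the difference is positive with positive probability. □

## C Proof of Theorem 2

The upper bounds come from Lemma 2. The lower bounds come from averaging over time and from the minimax theorem.

(a) Combine Lemma 2 with the Borel–Cantelli lemma.

(b) Lemma 2(a) gives
$$\sup_JE_JL_{\hat X^n_{univ}}\le E_P\hat\mu_n+n^{-1/4}+2k_n/n+\beta_n.$$
Lemma 2(b) and the reverse Fatou lemma yield the upper bound.

For the lower bound, associate with $g$ the rule
$$f(z_{-n}^n)=\frac1n\sum_{t=1}^ng_t(z_{1-t}^{n-t}).$$
For every stationary $J$ we have $E_JL_g=E_J\Lambda(X_0,f(Z_{-n}^n))$. Now use (8).

(c) Fix $\Pi\in\Delta(P)$. The conditional probabilities, given $\mathbf Z$, that (13) fails have summable expectations. They therefore tend to zero almost surely, and
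$$\limsup_nE_\Pi[L_{\hat X^n_{univ}}\mid\mathbf Z]\le\mu(P,\bar\Delta)\qquad\text{a.s.}$$
Lemma 3 extends this bound to $\mathcal L^{(n)}_{\hat X^n_{univ}}$.

For $w\in\mathcal W$ and a sliding window rule $f$, put $H(w,f)=E_P\sum_xw(x)\Lambda(x,f)$. Then $\mu(P,\Delta)=\inf_f\max_{w\in\mathcal W}H(w,f)$. For fixed $f$, Lemma 3 and the ergodic theorem give $\limsup_n\mathcal L_f^{(n)}\le\max_wH(w,f)$. Applying this to a minimizing sequence of rules yields
$$\limsup_n\mu_{j_n}^{(n)}\le\mu(P,\Delta)\qquad\text{a.s.}$$

The minimax theorem [12] permits the exchange of infimum and supremum for a continuous bi-affine function on two convex sets, one of which is compact. Hence some $w^*\in\mathcal W$ satisfies
$$\mu(P,\Delta)=\inf_fH(w^*,f)=E_P\min_a\sum_xw^*(x)\Lambda(x,a).$$
The last equality holds because sliding window rules approximate every measurable rule in $L^1(P)$.

Write $w_t^*$ for the shift of $w^*$ to time $t$. Since $w^*$ is an $L^\infty$ limit of convex combinations of posteriors, almost surely
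$$\mu_\infty^{(n)}\ge\frac1n\sum_{t=1}^n\min_a\sum_xw_t^*(x)\Lambda(x,a).$$
The right side tends to $\mu(P,\Delta)$ by the ergodic theorem. Together with $\mu_\infty^{(n)}\le\mu_{j_n}^{(n)}$, this proves (c). □

## D Proof of Corollary 1

Case 1 is immediate. In the other cases $\bar\Delta$ consists of invertible channels, so the risk of a fixed rule is continuous on $\bar\Delta(P)$. It suffices to show that each $\Pi_1\in\bar\Delta(P)$ belongs to $\operatorname{cl}(\Delta(P))$.

In case 2, choose $\Pi_0\in\Delta(P)$. All of $U(\Pi_0)\cup U(\Pi_1)$ is feasible, so (11) gives the claim.

In case 3, let $\mathcal C_l(P)$ be the set of invertible channels that can produce the law of $Z_{-l}^l$. Assumption 2 of [5] makes $\Delta\cap\mathcal C_l(P)$ continuous in this marginal, for the Hausdorff distance. Assumption 1 of [5] includes the identity
$$\bigcap_l\operatorname{cl}(\Delta\cap\mathcal C_l(P))=\operatorname{cl}(\Delta(P)).$$
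Take $\Pi^j\in\Delta$ tending to $\Pi_1$, and pass the source associated with $(P,\Pi_1)$ through $\Pi^j$. The resulting output laws $P^j$ tend to $P$, and $\Pi^j\in\Delta\cap\mathcal C_l(P^j)$. By continuity, $\Pi_1\in\operatorname{cl}(\Delta\cap\mathcal C_l(P))$ for every $l$. The displayed identity gives the claim. □

## E Proof of Theorem 3

Sufficiency is case 2 of Corollary 1. For necessity, suppose that (11) fails for $(\Pi_0,\Pi_1)$. In each of two cases we construct a single-letter problem that contradicts Lemma 5.

*Case 1: $\Delta\cap U(\Pi_1)\ne\emptyset$.* We use Hamming loss. Write $\Pi=\Pi_1$ and replace $\Pi_0$ by a member of $\Delta\cap U(\Pi)$. The sets of Lemma 5 then satisfy
$$K_0\subset K_1\subseteq U(\Pi),\qquad\Pi\in K_1\setminus K_0.$$
One frequent regime will make $\Pi$ the worst channel in $K_1$. Several rare regimes will make its Bayes rule improvable throughout $K_0$.

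For $\Pi'\in K_1$, write $\Pi=W\Pi'$ with $W$ stochastic, and let $e(W)=\sum_u(1-W(u,u))$. Then $\|W-I\|+\|\Pi'-\Pi\|=O(e(W))$. By compactness, $e(W)$ is bounded away from zero on $K_0$.

There is a positive probability vector $\pi$ with
$$\sum_{u\ne z}\pi_u\Pi(u,z)<\pi_z\Pi(z,z)\qquad\text{for all }z.\tag{20}$$
To see this, split $\Pi=D+F$ into its diagonal and off-diagonal parts. By (12) the series $(D-F)^{-1}=\sum_{j\ge0}(D^{-1}F)^jD^{-1}$ converges. Take $\pi$ proportional to $(1,\dots,1)(D-F)^{-1}$.

In the regime $\pi\Pi$, the unique Bayes rule for $\Pi$ outputs the observed symbol. Its success probability under $\Pi'$ exceeds that under $\Pi$ by
$$A(W)=\sum_u\pi_u\sum_{x\ne u}W(u,x)\big[\Pi'(x,x)-\Pi'(x,u)\big]\ge c\,e(W),\tag{21}$$
where $c>0$ by (12).

For each pair $u\ne z$ with $\Pi(u,z)>0$, define an unnormalized input vector $p^{uz}$. It has mass $\pi_u$ at $u$, mass $\omega_{uz}=\pi_u\Pi(u,z)/\Pi(z,z)$ at $z$, and no other mass. Under $\Pi$, the decisions $u$ and $z$ are tied at output $z$. Under $\Pi'$ the input vector becomes $p^{uz}W$, and changing this decision from $u$ to $z$ gains
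$$\Gamma_{uz}=(p^{uz}W)_z\Pi'(z,z)-(p^{uz}W)_u\Pi'(u,z).$$

Put $b_z=\sum_{x\ne z}W(z,x)\Pi'(x,z)$. The identity $\Pi=W\Pi'$ gives
$$\begin{aligned}W(u,u)\Pi'(u,z)&\le\Pi(u,z)-W(u,z)\Pi'(z,z),\\W(z,z)\Pi'(z,z)&=\Pi(z,z)-b_z,\\W(z,u)\Pi'(u,z)&\le b_z.\end{aligned}$$
Substituting these, we obtain
$$\Gamma_{uz}\ge2\pi_uW(u,z)\Pi'(z,z)-2\omega_{uz}b_z.$$
If $\Pi(u,z)=0$, then $W(u,z)=0$. Also $\sum_u\omega_{uz}<\pi_z$ by (20). Summing over the pairs therefore yields
$$\sum_{u,z}\Gamma_{uz}\ge2A(W),$$
which is bounded away from zero on $K_0$.

Perturb each $p^{uz}$ slightly to a positive vector for which the Bayes rule under $\Pi$ has no ties and decides $u$ at output $z$. Arrange also that the normalized vectors differ from each other and from $\pi$. This is possible because the positive vectors strictly favoring $u$ at $z$ form an open set with $p^{uz}$ in its closure, and only finitely many proper subspaces must be avoided. For small perturbations, the total gain remains positive throughout $K_0$.

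Let $\nu$ give weight proportional to $1$ to $\pi\Pi$, and weight proportional to $\varepsilon\|p^{uz}\|_1$ to each $p^{uz}\Pi/\|p^{uz}\|_1$. Let $\varphi^*$ be the unique minimizer of $r_\Pi$. Up to the normalizing factor of $\nu$,
$$r_{\Pi'}(\varphi^*)-r_\Pi(\varphi^*)=-A(W)+O(\varepsilon\,e(W)).$$
By (21), this is nonpositive on $K_1$ for small $\varepsilon>0$. Hence $v(K_1)=\min_\varphi r_\Pi(\varphi)$, and $\varphi^*$ is the only minimax rule for $K_1$.

Changing the designated decisions from $u$ to $z$ strictly lowers the risk throughout the compact set $K_0$. So $\varphi^*$ is not minimax for $K_0$. By Lemma 5, no universal sequence exists for Hamming loss.

*Case 2: $\Delta\cap U(\Pi_1)=\emptyset$.* Suppose that a universal sequence exists for every loss. The compact set $K=\operatorname{cl}(\Delta\cap U(\Pi_0))$ does not contain $\Pi_1$. Choose $\Pi_*\in K$ whose simplex has maximal volume, so that $K\cap U(\Pi_*)=\{\Pi_*\}$.

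Take $\Pi^j\in\Delta\cap U(\Pi_0)$ tending to $\Pi_*$, and let $K_0^j,K_1^j$ be the sets of Lemma 5 for $(\Pi^j,\Pi_1)$. Since $K_0^j\subseteq K\cap U(\Pi^j)$, we have $K_0^j\to\{\Pi_*\}$ in the Hausdorff distance. Along a subsequence, $K_1^j$ converges to a compact set $K'$ containing both $\Pi_*$ and $\Pi_1$.

Choose $q$ interior to $\langle\Pi_*\rangle$ and $\langle\Pi_1\rangle$ with $q\Pi_*^{-1}\ne q\Pi_1^{-1}$. This is possible because the common interior points span $\mathbb R^m$. Then $q\in\langle\Pi^j\rangle$ for large $j$, and $q\in\langle\Pi\rangle$ for all $\Pi\in K'$.

Let $\nu$ be concentrated at $q$. Applying Lemma 5 and passing to a limit, we find that for every loss some Bayes rule for $\Pi_*$ is minimax for $K'$. We construct a loss for which this is false.

Choose a symbol $x$ such that $\theta(\Pi):=(q\Pi^{-1})_x$ is larger at $\Pi_1$ than at $\Pi_*$. Put
$$\theta_{\max}=\max_{K'}\theta,\qquad\gamma=\theta_{\max}-\theta(\Pi_*)>0.$$
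Let $a_z$ be the posterior probability of $x$ at output $z$ under $\Pi_*$. Take as reconstruction alphabet the numbers $a_z$ and $a_z+\gamma$, for $z\in\mathcal A$. Up to scaling, let
$$\Lambda(y,a)=\frac4\gamma\,1\{y=x\}+\big(a-1\{y=x\}\big)^2.$$

The unique Bayes rule for $\Pi_*$ is $\varphi^*(z)=a_z$. Its quadratic loss lies in $[0,1]$, so every maximizer of $r_\Pi(\varphi^*)$ on $K'$ has $\theta(\Pi)\ge\theta_{\max}-\gamma/4$.

Let $\varphi'(z)=a_z+\gamma$. Since $\sum_zq_za_z=\theta(\Pi_*)$, each such maximizer satisfies
$$r_\Pi(\varphi')-r_\Pi(\varphi^*)=\gamma^2+2\gamma\big(\theta(\Pi_*)-\theta(\Pi)\big)\le-\gamma^2/2.$$
By compactness, mixing a sufficiently small positive amount of $\varphi'$ into $\varphi^*$ strictly lowers the maximum risk on $K'$. Thus $\varphi^*$ is not minimax for $K'$, a contradiction. □

## References

[1] H. Ahn and T. Moon, "Iterative channel estimation for discrete denoising under channel uncertainty," *Proc. UAI*, PMLR 124, pp. 91–100, 2020.

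[2] A. Dembo and Y. Peres, "A topological criterion for hypothesis testing," *Ann. Statist.*, vol. 22, 1994.

[3] A. Dembo and T. Weissman, "The minimax distortion redundancy in noisy source coding," *IEEE Trans. Inform. Theory*, vol. 49, 2003.

[4] M. Frey, J. H. Manton and J. Zhu, "Universal denoising without channel knowledge," arXiv:2607.28948, 2026.

[5] G. Gemelos, S. Sigurjónsson and T. Weissman, "Universal minimax discrete denoising under channel uncertainty," arXiv:cs/0504060, 2005.

[6] G. Gemelos, S. Sigurjónsson and T. Weissman, "Algorithms for discrete denoising under channel uncertainty," arXiv:cs/0508060, 2005.

[7] C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics*, Cambridge University Press, 1989.

[8] A. B. Nobel, "Hypothesis testing for families of ergodic processes," *Bernoulli*, vol. 12, 2006.

[9] J. Nötzel and A. Winter, "Information theoretic principles of universal discrete denoising," arXiv:1705.08394, 2017.

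[10] D. S. Ornstein and B. Weiss, "How sampling reveals a process," *Ann. Probab.*, vol. 18, 1990.

[11] D. Ryabko, "A criterion for hypothesis testing for stationary processes," arXiv:0905.4937, 2009.

[12] M. Sion, "On general minimax theorems," *Pacific J. Math.*, vol. 8, 1958.

[13] K. Viswanathan and E. Ordentlich, "Lower limits of discrete universal denoising," *IEEE Trans. Inform. Theory*, vol. 55, 2009.

[14] T. Weissman, E. Ordentlich, G. Seroussi, S. Verdú and M. J. Weinberger, "Universal discrete denoising: Known channel," *IEEE Trans. Inform. Theory*, vol. 51, 2005.
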